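# Torsion pairs and 3-fold flops, one curve at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Shimpi's classification of the t-structures on the local derived category of a 3-fold flopping contraction that are intermediate with respect to perverse coherent sheaves. The partial contraction in the classification is read directly off the heart: after suitable flops, it contracts exactly those curves which carry a line bundle not in the heart. Away from these curves the heart is computed on stalks, and along them it is reached by finitely many simple tilts. The non-vanishing of heart cones, which is the crux of the original proof, becomes a corollary.

---

Algebraic hearts are all alike; every other heart is geometric along its own curves. This paper turns that slogan into a proof.

Let $\pi\colon X\to Z=\operatorname{Spec}(R,\mathfrak m)$ be a 3-fold flopping contraction, where $R$ is a complete local isolated compound Du Val singularity over $\mathbb C$. Write $\mathbf D^0X$ for the category of bounded complexes of coherent sheaves supported on the exceptional fibre. The perverse sheaves of [Bri02, VdB04] form a heart $H=\operatorname{per}(X/Z)$ in $\mathbf D^0X$. A heart is *intermediate* if it lies in $H[-1,0]$, and such hearts correspond to torsion pairs in $H$.

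**Classifying intermediate hearts.** Mutation produces algebraic hearts, and flops produce hearts of coherent sheaves on birational models. The main theorem of Shimpi [Shi25] says that every intermediate heart is assembled from these two kinds. The terms in the statement are recalled in § 1.

**Theorem A** (= § 3.4). *Let $K\subset H[-1,0]$ be the heart of a t-structure on $\mathbf D^0X$. There is a birational model $W$ of $X$, with flop equivalence $\Psi\colon\mathbf D^0W\to\mathbf D^0X$, and a partial contraction $\tau\colon W\to Y$ with the following properties.*

1. *On the open set $W^\circ$ where $\tau$ is an isomorphism, $\Psi^{-1}K$ restricts to the tilt of $\operatorname{coh}W^\circ$ in $\langle\mathcal O_q\mid q\in Q\rangle$, for some set $Q$ of closed points.*
2. *On the neighbourhood $W_I\to Z_I$ of each exceptional fibre $C_I$ of $\tau$, the heart $\Psi^{-1}K$ restricts to a mutation of $\operatorname{per}(W_I/Z_I)$.*

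*These data determine $K$.*

**Heart cones.** The *heart cone* $\mathbf CK$ of [BPPW] is the set of real functionals on the Grothendieck group that are non-negative on $K$. The other central statement of [Shi25] is that this cone is never zero. We compute it exactly.

**Theorem B** (= 4.2). *Let $W$ and $\tau$ be as constructed in the proof of Theorem A. If $\tau$ contracts every curve, then $K$ is a mutation of $H$ and $\mathbf CK$ is full-dimensional. Otherwise $\mathbf C(\Psi^{-1}K)$ is the face of the nef cone of $W$ that is trivial on the contracted curves. In particular $\mathbf CK\neq0$.*

**Curves instead of cones.** The proof in [Shi25] goes through the cones. It identifies the heart fan with an arrangement of restricted roots and finds the semistable objects on every cone, using moduli of quiver representations. It then compares line bundle twists with mutation functors along the weak order, to show that no heart has zero cone. None of these steps is needed here.

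Call an exceptional curve *geometric* for a heart if the heart contains every line bundle on that curve. Our proof has three steps.

1. After finitely many flops the heart contains $\mathcal O(-1)$ on every exceptional curve. Each skyscraper then lies in the heart or in its shift.
2. The stalk at the generic point of a geometric curve is t-exact. This gives A(1) and the uniqueness, and it lets us restrict the heart to the remaining curves.
3. If no curve is geometric, then the bricks in one half of the torsion pair have finitely many classes. Simple tilting therefore reaches the heart, which gives A(2).

The only finiteness input is that the intersection form on a resolved Du Val singularity is negative definite. We do not revisit the results of [Shi25] on the classification of bricks, the weak order or Picard group actions.

**Earlier work.** Both theorems are due to Shimpi. So are Step 1, the use of simple tilts, and the observation that a curve carrying both kinds of skyscraper is special. We reprove what we need and quote no result of [Shi25]. Stopping a sequence of tilts by a finiteness argument is the method of Hara–Wemyss [HaW26].

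Several lemmas adapt familiar ideas. Lemma 1.1 is a variant of [HiW18, theorem 4.6], and Lemma 2.1 rests on the inequality of Mukai [Muk84] and Crawley-Boevey [CB00, lemma 1]. Lemma 3.2 is in the spirit of [Bri08, lemma 10.1] and [AB10]. For the principle behind Lemma 3.3, compare [Cho26, § 3]. Steps 2 and 3, and their use to bypass the heart fan, are the contribution of this paper. We have not been able to consult the text of Shimpi's thesis [Shi26], so all comparisons are with [Shi25].

**Notation and conventions.** All t-structures are bounded. A heart is *algebraic* if it has finite length and finitely many simples. We write $\langle-\rangle$ for extension closure, and $A[I]=\langle A[i]\mid i\in I\rangle$. Hearts are ordered by $A\le B$ if $B[\ge0]\subseteq A[\ge0]$, equivalently if $\operatorname{Hom}(B[>0],A)=0$. It follows that
$$A_1\le A_2\le A_3\quad\Longrightarrow\quad A_1\cap A_3\subseteq A_2.\tag{$*$}$$

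If $A[-1]\le K\le A$, then $(T,F)=(A\cap K[1],\,A\cap K)$ is a torsion pair in $A$, and $K=F*T[-1]$ is the *tilt of $A$ in $T$* [HRS96]. Larger torsion classes give smaller hearts. For a simple object $s$ of an algebraic heart, the *lower* and *upper tilts* at $s$ are $s^\perp*\langle s\rangle[-1]$ and $\langle s\rangle[1]*{}^\perp s$.

A *brick* is an object with endomorphism ring $\mathbb C$. Cohomology sheaves are written $\mathcal H^j$.

## § 1 Perverse sheaves, mutations and flops

This section collects the published results that we use. They apply equally to any other flopping contraction of the same kind.

**§ 1.1 Sheaves on the fibre.** Let $\underline C=\pi^{-1}[\mathfrak m]$. Its reduction $C=C_1\cup\dots\cup C_r$ is connected, and each $C_i$ is a $\mathbb P^1$. Let $\operatorname{coh}X$ be the category of coherent sheaves supported on $C$, and fix an ample line bundle $L$.

A sheaf in $\operatorname{coh}X$ is *pure* if it contains no skyscraper. A pure sheaf is filtered by line bundles on the $C_i$: choose a saturated one and induct. A general sheaf needs skyscrapers as well.

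The Grothendieck group $\mathbf KX$ of $\mathbf D^0X$ has a basis consisting of $\delta=[\mathcal O_p]$ and the classes $[\mathcal O_{C_i}(-1)]$. The dual basis consists of the Euler characteristic $\chi$ and the generic lengths $\operatorname{rk}_i$ along the $C_i$. Checking on the basis gives
$$\chi(x\otimes L^n)=\chi(x)+n\,(L\cdot x),\qquad L\cdot x=\textstyle\sum_i\deg(L|_{C_i})\operatorname{rk}_i(x).\tag{1}$$
The map $L\mapsto(L\cdot-)$ identifies the nef cone with the cone spanned by the $\operatorname{rk}_i$.

**§ 1.2 Perverse sheaves.** Let $\mathcal T\subset\operatorname{coh}X$ be the torsion class of sheaves $E$ with $\mathrm H^1(X,E)=0$. By definition $H=\mathcal T^\perp[1]*\mathcal T$. Thus $\mathcal H^{-1}(h)$ is pure for all $h\in H$. Moreover $H$ contains all skyscrapers, the sheaves $\mathcal O_{C_i}(n)$ for $n\ge-1$, and the complexes $\mathcal O_{C_i}(n)[1]$ for $n\le-2$.

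By [VdB04, §§ 3.2, 3.5] there is a tilting bundle $\mathcal V_X$ with $r+1$ indecomposable summands, one of which is $\mathcal O_X$. Put $N=\pi_*\mathcal V_X$. Then $\mathbf R\mathrm{Hom}(\mathcal V_X,-)$ identifies $\mathbf D^0X$ with the category $\mathbf D^{\rm fl}(\operatorname{End}_RN)$ of bounded complexes with finite length cohomology, and it identifies $H$ with the finite length modules. The simples of $H$ are
$$S_0=\omega_{\underline C}[1],\qquad S_i=\mathcal O_{C_i}(-1)\quad(1\le i\le r).$$

The projective cover of $S_0$ is $\mathcal O_X$, so $\chi(h)$ is the multiplicity of $S_0$ in $h\in H$. Hence $\chi\ge0$ on $H$. An object of $H$ with $\chi=0$ is filtered by the $\mathcal O_{C_i}(-1)$, and so is a pure sheaf.

**§ 1.3 Mutations and flops.** Let $M$ be an iterated mutation of $N$ in the sense of [IW14, § 6]. It is a reflexive $R$-module whose endomorphism algebra $\Lambda_M$ is maximal Cohen–Macaulay. Write $H_M$ for the category of finite length $\Lambda_M$-modules. Let $M'=\nu_iM$ be the mutation at the $i$th summand. We use two facts.

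**(M)** [HiW23, § 2.2 and lemma 5.5]. *The bimodules $\operatorname{Hom}_R(M',M)$ and $\operatorname{Hom}_R(M,M')$ are tilting, and give equivalences*
$$\Psi_i=\mathbf R\mathrm{Hom}_{\Lambda_{M'}}(\operatorname{Hom}_R(M',M),-),\qquad\Phi_i=-\otimes^{\mathbf L}_{\Lambda_{M'}}\operatorname{Hom}_R(M,M')$$
*from $\mathbf D^{\rm fl}\Lambda_{M'}$ to $\mathbf D^{\rm fl}\Lambda_M$. The hearts $\Psi_iH_{M'}$ and $\Phi_iH_{M'}$ are the lower and upper tilts of $H_M$ at its $i$th simple.*

**(F)** [Wem18, theorem 4.2]. *Suppose $M=\pi_*\mathcal V_W$ for a birational model $W$, that is, an iterated flop of $X$. For $i\ne0$, the module $M'$ belongs in the same way to the flop of $W$ at $C_i$, and $\Psi_i$ is the flop functor of* [Bri02, Che02].

In (F) the functor $\Psi_i$ preserves $\chi$, because the summand $R$ is common to $M$ and $M'$.

For any $M$, set
$$\Psi_M=\mathbf R\mathrm{Hom}_{\Lambda_M}(\operatorname{Hom}_R(M,N),-),\qquad\Phi_M=-\otimes^{\mathbf L}_{\Lambda_M}\operatorname{Hom}_R(N,M).$$
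The *mutations of $H$* are the algebraic hearts $\Psi_MH_M$ and $\Phi_MH_M[-1]$. The *flop equivalence* of a model $W$ is $\Psi_M$ for $M=\pi_*\mathcal V_W$. The next lemma recognises these functors among composites.

**Lemma 1.1.** *Let $N=M_0,M_1,\dots,M_k=M$ be a sequence of mutations at indices $i_1,\dots,i_k$. If $\Psi_{i_1}\cdots\Psi_{i_k}$ sends $H_M$ into $H[-1,0]$, then it is isomorphic to $\Psi_M$. If $\Phi_{i_1}\cdots\Phi_{i_k}$ sends $H_M$ into $H[0,1]$, then it is isomorphic to $\Phi_M$.*

*Proof.* The first composite is $\mathbf R\mathrm{Hom}_{\Lambda_M}(B,-)$, where $B$ is the derived tensor product of the bimodules $\operatorname{Hom}_R(M_j,M_{j-1})$. Composition of maps gives a bimodule morphism $c\colon B\to\operatorname{Hom}_R(M,N)$. It is a quasi-isomorphism on the punctured spectrum of $R$, where every $M_j$ is locally free.

Applied to the simple modules, the hypothesis says that the minimal projective resolution of $B$ over $\Lambda_M$ has the form $P^{-1}\to P^0$. The kernel of this map has finite length and lies in $P^{-1}$, so it vanishes. Thus $B$ is a module of depth at least $2$. So is $\operatorname{Hom}_R(M,N)$, and therefore $c$ is an isomorphism. The second statement is proved in the same way with left $\Lambda_M$-modules. ∎

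**§ 1.4 Restricting hearts.** Any set of exceptional curves on a model $W$ is the exceptional locus of a partial contraction $\tau\colon W\to Y$ over $Z$ [Sch01, § 2]. For a connected component $C_I$ of that locus, put $Z_I=\operatorname{Spec}\widehat{\mathcal O}_{Y,\tau(C_I)}$ and $W_I=W\times_YZ_I$. Then $W_I\to Z_I$ is again a flopping contraction of the kind considered here.

Pullback identifies the complexes on $W$ supported on $C_I$ with $\mathbf D^0W_I$ [Orl11, § 2]. The *restriction* of a heart $K$ to $W_I$ is $K\cap\mathbf D^0W_I$. The definition in § 1.2 shows that $\operatorname{per}(W/Z)$ restricts to $\operatorname{per}(W_I/Z_I)$.

On the open set $W^\circ$ we again consider complexes supported on the fibre over $\mathfrak m$. A heart *restricts* to a given heart on $W^\circ$ if the restriction functor is t-exact for the two.

## § 2 When simple tilts run out

From now on $K$ is an intermediate heart, with torsion pair $T=H\cap K[1]$ and $F=H\cap K$.

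**§ 2.1 Bricks have bounded rank.** We use Reid's theorem [Rei83, theorem 1.14]: for general $g\in\mathfrak m$, the surface $\overline Z=\operatorname{Spec}R/g$ is a Du Val singularity, and $\overline X=X\times_Z\overline Z$ is a partial crepant resolution of it. The minimal resolution of $\overline Z$ therefore factors through a map $\rho\colon\widetilde X\to\overline X$ with $\mathbf R\rho_*\mathcal O=\mathcal O$.

**Lemma 2.1.** *The pure sheaves $E\in\operatorname{coh}X$ that are bricks have only finitely many rank vectors $(\operatorname{rk}_iE)_i$.*

*Proof.* The ideal $\mathfrak m$ acts nilpotently on $E$, hence by zero. So $E$ is a sheaf on $\underline C\subset\overline X$. Put $\widetilde E=\rho^*E$.

The map $E\to\rho_*\widetilde E$ is an isomorphism away from finitely many points, so it is injective by purity. It is also surjective. Indeed, given a local presentation $\mathcal O^a\to\mathcal O^b\to E\to0$, the kernel of $\mathcal O^b\to\widetilde E$ is a quotient of $\mathcal O^a$ and so has no $\mathbf R^1\rho_*$. Hence $\operatorname{End}\widetilde E=\operatorname{Hom}(E,\rho_*\widetilde E)=\mathbb C$.

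The sheaf $\widetilde E$ has proper support on a smooth surface with trivial canonical bundle. If $c$ is its 1-cycle, then Riemann–Roch and Serre duality give
$$-c^2=\chi(\widetilde E,\widetilde E)=2-\dim\operatorname{Ext}^1(\widetilde E,\widetilde E)\le2.$$
The intersection form is negative definite, so there are finitely many such $c$. The numbers $\operatorname{rk}_iE$ are among the coefficients of $c$. ∎

**§ 2.2 Tilting towards a heart.** Let $A$ be an algebraic heart with $K\le A\le H$. Then $A[-1]\le K\le A$, so $K$ is a tilt of $A$, and each simple of $A$ lies in $K$ or in $K[1]$. If all of them lie in $K$, then $A=K$. If a simple $s$ lies in $K[1]$, then the lower tilt $A'$ at $s$ satisfies $K\le A'\le A$. We call this a *step towards $K$*. By (M), steps starting from $H$ always produce algebraic hearts.

**Lemma 2.2.** *In a sequence of steps $H=A_0,A_1,\dots$ towards $K$, the simples $s_k\in A_k$ at which we tilt are bricks in $T$ with pairwise distinct classes.*

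*Consequently, if the bricks in $T$ have finitely many classes, then $K=\Psi_MH_M$ for some $M$. If the bricks in $F$ have finitely many classes, then $K=\Phi_MH_M[-1]$ for some $M$.*

*Proof.* By $(*)$ we have $s_k\in A_k\cap K[1]\subseteq H$, so $s_k\in T$. For $k<l$ it also gives $s_k[-1]\in K\cap A_{k+1}\subseteq A_l$. The length function of $A_l$ is thus negative on $[s_k]$ and positive on $[s_l]$, so these classes differ.

Under the hypothesis on $T$, the steps must therefore reach $K$. Then (M) and Lemma 1.1 give $K=\Psi_MH_M$. The statement for $F$ is dual: start from $H[-1]$, and take upper tilts at simples lying in $K[-1]$. These simples belong to $F[-1]$. ∎

**§ 2.3 Choosing the model.** Following [Shi25], we say that an intermediate heart *lives on $X$* if it contains $\mathcal O_{C_i}(-1)$ for every $i$.

**Proposition 2.3.** *There is a birational model $W$, with flop equivalence $\Psi$, such that $K\le\Psi\operatorname{per}(W/Z)\le H$ and $\Psi^{-1}K$ lives on $W$.*

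*Proof.* Take steps towards $K$ for as long as possible, using only simples of index $i\ne0$. By (F) and Lemma 1.1, each heart reached has the form $\Psi\operatorname{per}(W/Z)$, and each simple used has $\chi=0$. By Lemma 2.2 and § 1.2, these simples are pure sheaves on $X$ that are bricks, and they have distinct classes. Lemma 2.1 allows only finitely many such classes, so the process stops. When it does, every $\Psi\mathcal O_{C_i}(-1)$ lies in $K$. ∎

## § 3 Reading a heart off its curves

**§ 3.1 Two kinds of skyscraper.** The first lemma and its proof are Shimpi's.

**Lemma 3.1.** *If $K$ lives on $X$, then each skyscraper $\mathcal O_p$ lies in $T$ or in $F$.*

*Proof.* Take the exact sequence $0\to t\to\mathcal O_p\to f\to0$ in $H$ with $t\in T$ and $f\in F$. Since $\chi(t)+\chi(f)=1$, one of $t,f$ has $\chi=0$ and is filtered by the $\mathcal O_{C_i}(-1)$. If it is $t$, then $t\in T\cap F=0$. If it is $f$, then $f$ is a pure sheaf, so the surjection $\mathcal O_p\to f$ vanishes and $f=0$. ∎

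**§ 3.2 Geometric curves.** Recall that $C_i$ is *geometric* for $K$ if $\mathcal O_{C_i}(n)\in K$ for all $n\in\mathbb Z$. The following lemma treats such curves and skyscrapers together.

**Lemma 3.2.** *Let $V$ be a closed point of $C$ or one of the curves $C_i$, and let $\xi$ be its generic point. Suppose that, for some $e$, the heart $K$ contains $\mathcal O_V\otimes L^n[-e]$ for all $n\in\mathbb Z$. Then the following hold for every $k\in K$.*

1. *We have $\mathcal H^j(k)_\xi=0$ for $j>e$.*
2. *If the lowest non-zero module $\mathcal H^j(k)_\xi$ has $j<e$, then its socle is zero.*

*Proof.* For $x,y\in\mathbf D^0X$ the coherent sheaves $\mathcal Ext^j(x,y)$ are supported on a curve. The local-to-global spectral sequence therefore gives surjections
$$\operatorname{Hom}(x,\,y\otimes L^n[j])\twoheadrightarrow\mathrm H^0(X,\,\mathcal Ext^j(x,y)\otimes L^n).$$
If $\mathcal Ext^j(x,y)\ne0$, then the target is non-zero for $n\gg0$.

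Put $z=\mathcal O_V[-e]$. There are no negative extensions between objects of $K$, so $\mathcal Ext^j(k,z)=\mathcal Ext^j(z,k)=0$ for $j<0$. Localise at $\xi$, with residue field $\kappa$, to get
$$\operatorname{Hom}(k_\xi,\kappa[-j])=0\quad(j>e),\qquad\operatorname{Hom}(\kappa[-j],k_\xi)=0\quad(j<e).$$
The highest non-zero cohomology module of $k_\xi$ surjects onto $\kappa$, which proves (1). A copy of $\kappa$ in the lowest one gives a non-zero map $\kappa[-j]\to k_\xi$, which proves (2). ∎

Let $G$ be a set of curves $C_i$. Say that a heart is *standard along $G$* if the stalks of its objects at the generic points of these curves lie in degree $0$. The cohomology modules of such stalks have finite length. So Lemma 3.2 with $e=0$ shows that **$K$ is standard along its geometric curves**.

Let $\mathcal N_G\subset\mathbf D^0X$ consist of the complexes whose stalks at those generic points vanish. Splitting complexes according to their support gives an orthogonal decomposition
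$$\mathcal N_G=\bigoplus_I\mathbf D^0X_I\ \oplus\ \bigoplus_p\mathbf D_p.\tag{2}$$
Here $C_I$ runs over the connected components of the union of the curves not in $G$. The index $p$ runs over the closed points outside that union, and $\mathbf D_p$ consists of the complexes supported at $p$.

**Lemma 3.3.** *A t-structure whose heart is standard along $G$ restricts to $\mathcal N_G$, and to each summand in (2). If $K_1,K_2$ are two such hearts and $K_1\cap\mathcal N_G\le K_2\cap\mathcal N_G$, then $K_1\le K_2$.*

*Proof.* The stalk functors are t-exact, so their common kernel $\mathcal N_G$ is closed under truncation. So is each summand, since the projection of a truncation triangle to a summand is again a truncation triangle.

Now let $f\colon x\to y$ be a morphism with $x\in K_2[>0]$ and $y\in K_1$. We must show that $f=0$. Write $x_{<0},y_{<0}$ for the truncations with respect to $\operatorname{coh}X$. The composite $x_{<0}\to x\to y$ factors through $y_{<0}$, so $f$ factors through
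$$z=\operatorname{cone}(x_{<0}\to x\oplus y_{<0}).$$
At the generic points of $G$, the map $x_{<0}\to x$ is an isomorphism and $y_{<0}$ vanishes. Hence $z\in\mathcal N_G$.

The map $x\to z$ factors through the $K_2$-truncation $z'\in K_2[>0]\cap\mathcal N_G$ of $z$. By hypothesis $z'\in K_1[>0]$, so $\operatorname{Hom}(z',y)=0$. Thus $f=0$. ∎

**§ 3.3 Hearts with no geometric curve.** This is the step that produces mutations.

**Proposition 3.4.** *Suppose that $K$ lives on $X$ and that no curve is geometric. Then either the bricks in $T$ or the bricks in $F$ have finitely many classes, and so $K$ is a mutation of $H$. Moreover, $K$ contains an odd shift of some line bundle on each $C_i$.*

*Proof.* For $p\in C_i$ consider the triangles $\mathcal O_{C_i}(n)\to\mathcal O_{C_i}(n+1)\to\mathcal O_p$. Starting from $\mathcal O_{C_i}(-1)\in K$, they show that
$$\begin{aligned}\mathcal O_p\in F&\ \Longrightarrow\ \mathcal O_{C_i}(n)\in K\text{ for all }n\ge-1,\\ \mathcal O_p\in T&\ \Longrightarrow\ \mathcal O_{C_i}(n)\in K\text{ for all }n\le-1.\end{aligned}\tag{3}$$
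A curve carrying both kinds of point would thus be geometric. Since $C$ is connected, Lemma 3.1 leaves two cases.

*Case 1: every skyscraper lies in $F$.* For $t\in T$ we have $\operatorname{Hom}(\mathcal H^0t,\mathcal O_p)=\operatorname{Hom}(t,\mathcal O_p)=0$ for all $p$. So $t=E[1]$ for a pure sheaf $E$.

Fix $i$. By (3) there is an $m\le-2$ with $\mathcal O_{C_i}(m)\notin K$. Then $\mathcal O_{C_i}(m)[1]$ lies in $H$ but not in $T$, so it has a non-zero map to some $f\in F$. The induced map $\mathcal O_{C_i}(m)\to\mathcal H^{-1}f$ is injective, because its target is pure. Hence for all $n\le m$ and all $E[1]\in T$,
$$\operatorname{Hom}(E,\mathcal O_{C_i}(n))\subseteq\operatorname{Hom}(E,\mathcal H^{-1}f)=\operatorname{Hom}(E[1],f)=0.$$
That is, $\mathcal O_{C_i}(n)[1]\in F$ for all $n\ll0$.

The pure sheaf $\omega_{\underline C}$ is filtered by line bundles on the $C_i$. We may therefore fix $n>0$ with $\omega_{\underline C}\otimes L^{-n}[1]\in F$. If $b=E[1]\in T$ is a brick, then $E$ is killed by $\mathfrak m$, and Serre duality on $\underline C$ gives
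$$\mathrm H^1(X,E\otimes L^n)^*=\operatorname{Hom}(E,\omega_{\underline C}\otimes L^{-n})=0.$$
Thus $\chi(b\otimes L^n)\le0$.

*Case 2: every skyscraper lies in $T$.* For $f\in F$, the subobject $\mathcal H^{-1}(f)[1]$ of $f$ lies in $F$. So $\operatorname{Ext}^1(\mathcal O_p,\mathcal H^{-1}f)=0$ for all $p$. A pure sheaf has depth one at each closed point of its support, so this forces $\mathcal H^{-1}f=0$. Hence $f$ is a sheaf, and it is pure since $\operatorname{Hom}(\mathcal O_p,f)=0$.

Fix $i$. By (3) there is an $m\ge0$ with $\mathcal O_{C_i}(m)\in H\setminus F$, and this sheaf receives a non-zero map from some $t\in T$. The image of $\mathcal H^0t$ is a line bundle $\mathcal O_{C_i}(m')$, which lies in $\mathcal T\subset H$. For all $f\in F$,
$$\operatorname{Hom}(\mathcal O_{C_i}(m'),f)\subseteq\operatorname{Hom}(\mathcal H^0t,f)=\operatorname{Hom}(t,f)=0.$$
So $\mathcal O_{C_i}(m')\in T$. Extending by skyscrapers gives $\mathcal O_{C_i}(n)\in T$ for all $n\ge m'$.

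The sheaf $\mathcal O_{\underline C}$ is filtered by skyscrapers and line bundles on the $C_i$. We may therefore fix $n>0$ with $\mathcal O_{\underline C}\otimes L^n\in T$. A brick $b\in F$ is killed by $\mathfrak m$, so
$$\mathrm H^0(X,b\otimes L^{-n})=\operatorname{Hom}(\mathcal O_{\underline C}\otimes L^n,b)=0.$$
Thus $\chi(b\otimes L^{-n})\le0$.

*Conclusion.* In either case the bricks $b$ in question are pure sheaves up to shift, so Lemma 2.1 bounds their ranks. By (1) they satisfy
$$0\le\chi(b)\le n\,|L\cdot b|,$$
with $n$ independent of $b$. They therefore have finitely many classes, and Lemma 2.2 applies. Finally, $K$ contains $\mathcal O_{C_i}(n)[1]$ for $n\ll0$ in Case 1, and $\mathcal O_{C_i}(n)[-1]$ for $n\gg0$ in Case 2. ∎

**§ 3.4 Proof of Theorem A.** Choose $W$ as in Proposition 2.3, so that $K'=\Psi^{-1}K$ lives on $W$. Let $G$ be the set of curves in $W$ that are geometric for $K'$, and let $\tau\colon W\to Y$ contract all the others. Let $Q$ be the set of closed points $q$ of $W$ that lie in $W^\circ$ and satisfy $\mathcal O_q[-1]\in K'$. By Lemma 3.2, $K'$ is standard along $G$.

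*Part (1).* Let $k\in K'$, and let $p$ be a closed point of $W$ lying in $W^\circ$. Every exceptional curve through $p$ belongs to $G$, so $\mathcal H^j(k)_p$ has finite length for $j\ne0$. By Lemma 3.1, we may apply Lemma 3.2 to $p$, with $e=1$ if $p\in Q$ and $e=0$ otherwise. We find that:

- if $p\notin Q$, then $k_p$ lies in degree $0$;
- if $p\in Q$, then $k_p$ lies in degrees $0$ and $1$, and $\mathcal H^0(k)_p$ has zero socle.

So on $W^\circ$ the sheaf $\mathcal H^1k$ lies in $\langle\mathcal O_q\mid q\in Q\rangle$, the sheaf $\mathcal H^0k$ is right orthogonal to this class, and there is no other cohomology. This says that $k|_{W^\circ}$ lies in the required tilt of $\operatorname{coh}W^\circ$.

*Part (2).* By Lemma 3.3, $K_I=K'\cap\mathbf D^0W_I$ is a heart in $\mathbf D^0W_I$. The inequalities $\operatorname{per}(W/Z)[-1]\le K'\le\operatorname{per}(W/Z)$ are Hom-vanishing conditions, so they pass to $W_I$. Thus $K_I$ is intermediate with respect to $\operatorname{per}(W_I/Z_I)$. It lives on $W_I$, and it has no geometric curve by the choice of $\tau$. Proposition 3.4 shows that it is a mutation of $\operatorname{per}(W_I/Z_I)$.

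*Uniqueness.* Suppose a heart $K''\subset\mathbf D^0W$ satisfies (1) and (2) with the same $\tau$, $Q$ and $K_I$. By (1) it is standard along $G$ and agrees with $K'$ on each $\mathbf D_p$ with $p\in W^\circ$. By (2) it agrees with $K'$ on each $\mathbf D^0W_I$. The two hearts therefore agree on $\mathcal N_G$, and Lemma 3.3 gives $K''=K'$. ∎

## § 4 Heart cones

Nothing in this section is needed for Theorem A. We show that the local data can be prescribed freely, and then deduce the numerical statements.

**§ 4.1 Semi-geometric hearts.** Let $\tau\colon X\to Y$ be a partial contraction, and let $G$ be its set of uncontracted curves. The heart $P=\operatorname{per}(X/Y)$ is defined as in § 1.2, using the torsion class $\{E\mid\mathbf R^1\tau_*E=0\}$. It is Noetherian, since it consists of coherent modules over a coherent sheaf of algebras on $Y$ [VdB04, proposition 3.3.1].

**Lemma 4.1.** *We have $H[-1]\le P\le H$. The intermediate hearts that are standard along $G$ are exactly the tilts of $P$ in the torsion classes of*
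$$P\cap\mathcal N_G=\bigoplus_I\operatorname{per}(X_I/Z_I)\ \oplus\ \bigoplus_p\langle\mathcal O_p\rangle.$$

*Proof.* By the Leray sequence, the torsion class defining $P$ contains $\mathcal T$ and agrees with it on $\mathcal N_G$. This gives the inequalities, and $P\cap\mathcal N_G=H\cap\mathcal N_G$. The torsion class also contains every sheaf supported on a curve of $G$. Its orthogonal is therefore supported on the contracted curves, so $P$ is standard along $G$.

If $K$ is intermediate and standard along $G$, then Lemma 3.3 gives $K\le P$. Also $P[-1]\le H[-1]\le K$. So $K$ is the tilt of $P$ in $P\cap K[1]$, and taking stalks shows that this class lies in $\mathcal N_G$.

Conversely, $P\cap\mathcal N_G$ is a Serre subcategory of the Noetherian category $P$. Any torsion class $U$ in it is thus a torsion class in $P$. The tilt in $U$ is standard along $G$, and it is intermediate because $U\subset H$. ∎

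**§ 4.2 The cone of a heart.** We can now prove Theorem B.

**Corollary 4.2.** *Keep the notation of § 3.4. If $G$ is empty, then $K$ is a mutation of $H$ and $\mathbf CK$ is full-dimensional. Otherwise $\mathbf CK'$ is spanned by the $\operatorname{rk}_i$ with $C_i\in G$.*

*Proof.* Suppose $G$ is empty, and put $A=\Psi\operatorname{per}(W/Z)$. By Proposition 3.4, the bricks in $A\cap K[1]$ or those in $A\cap K$ have finitely many classes. In the first case, the steps from $H$ to $A$ continue to $K$, and (M) and Lemma 1.1 give $K=\Psi_MH_M$. In the second case $F\subseteq A\cap K$ by $(*)$, so Lemma 2.2 applies. The simples of $K$ then form a basis of $\mathbf KX$, and $\mathbf CK$ is the dual orthant.

Now suppose $C_i\in G$. Then $\operatorname{rk}_i\in\mathbf CK'$, since $K'$ is standard along $G$. Conversely let $\theta\in\mathbf CK'$. It is non-negative on $[\mathcal O_{C_i}(n-1)]=[\mathcal O_{C_i}(-1)]+n\delta$ for all $n$, so $\theta(\delta)=0$.

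Hence $\theta=\sum_ja_j\operatorname{rk}_j$, where $a_j$ is the value of $\theta$ on any line bundle on $C_j$. Each $a_j$ is non-negative, because $K'$ lives on $W$. If $C_j\notin G$, then $a_j\le0$ by the last assertion of Proposition 3.4, applied on $W_I$. ∎

The same argument identifies the greatest heart above each vector of the hyperplane $\{\delta=0\}$.

**Corollary 4.3.** *Let $\theta$ be a non-zero functional on $\mathbf KX$ with $\theta(\delta)=0$. There is a model $W$ on which $\theta\circ\Psi$ is nef, with the following property. If $W\to Y$ contracts the curves on which $\theta\circ\Psi$ vanishes, then $\Psi\operatorname{per}(W/Y)$ is the greatest intermediate heart whose cone contains $\theta$.*

*Proof.* The objects of $H$ on all of whose subobjects $\theta$ is non-negative form a torsion-free class, and $\theta\le0$ on the corresponding torsion class [BKT14, § 3.1]. The associated tilt $K$ is therefore the greatest intermediate heart with $\theta\in\mathbf CK$. Choose $W$ as in Proposition 2.3.

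The Euler pairing of a perfect complex with $\delta$ is its rank, and flop equivalences preserve ranks, so $\Psi\delta=\delta$. As in Corollary 4.2, we get $\theta\circ\Psi=\sum_ja_j\operatorname{rk}_j$ with $a_j\ge0$, and every curve with $a_j>0$ is geometric. Lemma 4.1 then gives $K\le\Psi\operatorname{per}(W/Y)\le H$. The middle heart has $\theta$ in its cone, so it equals $K$. ∎

## References

[AB10] D. Arinkin and R. Bezrukavnikov, *Perverse coherent sheaves*, Mosc. Math. J. 10 (2010).

[BKT14] P. Baumann, J. Kamnitzer and P. Tingley, *Affine Mirković–Vilonen polytopes*, Publ. Math. IHÉS 120 (2014).

[BPPW] N. Broomhead, D. Pauksztello, D. Ploog and J. Woolf, *The heart fan of an abelian category*, preprint.

[Bri02] T. Bridgeland, *Flops and derived categories*, Invent. Math. 147 (2002).

[Bri08] T. Bridgeland, *Stability conditions on K3 surfaces*, Duke Math. J. 141 (2008).

[CB00] W. Crawley-Boevey, *On the exceptional fibres of Kleinian singularities*, Amer. J. Math. 122 (2000).

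[Che02] J.-C. Chen, *Flops and equivalences of derived categories for threefolds with only terminal Gorenstein singularities*, J. Differential Geom. 61 (2002).

[Cho26] T.-Y. Chou, *Stability manifolds and resolutions of singularities*, arXiv:2611.21297.

[HaW26] W. Hara and M. Wemyss, *Spherical objects in dimensions two and three*, J. Eur. Math. Soc. 28 (2026).

[HiW18] Y. Hirano and M. Wemyss, *Faithful actions from hyperplane arrangements*, Geom. Topol. 22 (2018).

[HiW23] Y. Hirano and M. Wemyss, *Stability conditions for 3-fold flops*, Duke Math. J. 172 (2023).

[HRS96] D. Happel, I. Reiten and S. Smalø, *Tilting in abelian categories and quasitilted algebras*, Mem. Amer. Math. Soc. 120 (1996).

[IW14] O. Iyama and M. Wemyss, *Maximal modifications and Auslander–Reiten duality for non-isolated singularities*, Invent. Math. 197 (2014).

[Muk84] S. Mukai, *Symplectic structure of the moduli space of sheaves on an abelian or K3 surface*, Invent. Math. 77 (1984).

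[Orl11] D. Orlov, *Formal completions and idempotent completions of triangulated categories of singularities*, Adv. Math. 226 (2011).

[Rei83] M. Reid, *Minimal models of canonical 3-folds*, Adv. Stud. Pure Math. 1 (1983).

[Sch01] S. Schröer, *A characterization of semiampleness and contractions of relative curves*, Kodai Math. J. 24 (2001).

[Shi25] P. Shimpi, *Torsion pairs and 3-fold flops*, arXiv:2502.05146.

[Shi26] P. Shimpi, *Bricks and stones in the homological minimal model programme*, PhD thesis, University of Glasgow (2026).

[VdB04] M. Van den Bergh, *Three-dimensional flops and noncommutative rings*, Duke Math. J. 122 (2004).

[Wem18] M. Wemyss, *Flops and clusters in the homological minimal model programme*, Invent. Math. 211 (2018).
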